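\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ho}[1]{H^0(#1)}
\newcommand{\hoa}[1]{H^{0,a}(#1)}
\newcommand{\Ra}[1]{R^a_{#1}}
\newcommand{\dom}{\Lambda^+}
\newcommand{\pos}{\Delta^+}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\xx}{\mathbf x}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Splitting degenerate coordinate rings]{Frobenius splitting of degenerate coordinate rings by a product of minors}
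\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hague proved that the PBW-degenerate coordinate rings of a flag variety are Frobenius split whenever its base point is maximally compatibly split. Using a theorem of Lakshmibai, Mehta and Parameswaran, he concluded that they are split in the classical types and in type $G_2$. We give a short proof of both statements which does not rely on that theorem. The degenerate ring is a ring of polynomials, and in these types we write its splitting down: multiply by the $(p-1)$st power of a product of minors and apply the trace of Frobenius. One computation of a leading monomial serves for all five types and all primes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Throughout, $G$ is a semisimple group over an algebraically closed field $k$ of characteristic $p>0$. The PBW filtration turns a Weyl module $V(\lambda)$ into a graded module $V^a(\lambda)$, whose projectivization contains Feigin's degenerate flag variety (\cite{Fe}, \cite{FFL}). Dually, the induced module $\ho\lambda$ degenerates to a module $\hoa\lambda$. Hague \cite{Ha} put a ring structure on
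\[
\Ra\lambda:=\bigoplus_{r\ge0}\hoa{r\lambda}.
\]
His main theorem \cite[Theorem 4.4]{Ha} says that $\Ra\lambda$ is Frobenius split if some splitting of $G/B$ maximally compatibly splits the identity, and in particular if $G$ is of classical type or of type $G_2$. We reprove all of this as Theorem \ref{th:main}.

The implication has a short proof in \cite{Ha}. The difficulty lies in its hypothesis, for which Hague quotes Lakshmibai, Mehta and Parameswaran \cite{LMP}, or, in types $A_n$, $C_n$ and $G_2$, the monomial bases of $V^a(\lambda)$. There are two other routes in types $A_n$ and $C_n$. One splits a desingularization of the degenerate flag variety (\cite{FF}, \cite{FFiL}). The other identifies this variety with a Schubert variety, and $V^a(\lambda)$ with a Demazure module, for a group of larger rank (\cite{CL}, \cite{CLL}). We use none of these results. Beyond basic facts on semisimple groups and their Weyl modules, our proof quotes only duality for the Frobenius morphism of a smooth variety.

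In \S\ref{sec:ring} we view $\hoa\lambda$ as the span of the lowest-degree forms of sections on the big cell. The trace $\Tr$ of Frobenius is homogeneous, so it acts on these forms. As we show in \S\ref{sub:criterion}, it is then enough to find one form $\theta\in\hoa{2(p-1)\rho}$ containing the monomial $\prod_{\beta>0}x_\beta^{p-1}$: the splitting is $f\mapsto\Tr(\theta f)$. A maximal compatible splitting supplies such a form. In \S\ref{sub:minors} we construct one directly from minors of the generic element of $\operatorname{Lie}(U^-)$. Giving the entry in position $(i,j)$ the size $(i-j)^2$ makes the antidiagonal term of each minor the largest, and the antidiagonals list every positive root once. This size function respects the symmetries of the matrix in every type, which is why the orthogonal, symplectic and $G_2$ cases need no separate computation of determinants. The consequence for degenerate flag varieties is recorded in \S\ref{sec:geometry}.

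Several ingredients come from earlier work, although we prove what we need. The description of $\Ra\lambda$ in \S\ref{sec:ring} is that of \cite[Lemma 3.1 and Proposition 5.3]{Ha}, which follow Kumar \cite{Ku}. Lemma \ref{lem:max} is a case of \cite[Lemma 2.12]{LT}. The idea of obtaining maximal vanishing from a product of Pl\"ucker coordinates belongs to \cite{LMP}. We know that paper through the accounts in \cite{Ha} and \cite[\S2.6, \S3.1]{LT}, and we do not claim that our product is new; for $SL_3$ it is the one displayed in \cite{LT}. The compatibility of $\Tr$ with initial forms, and splittings of matrix space by minors with antidiagonal leading terms, are in Knutson's paper \cite[Lemma 2 and \S7]{Kn}. What we add is the uniform verification in \S\ref{sub:minors}, carried out on matrices of linear forms, and the resulting formula for the splitting of $\Ra\lambda$.

\section{Background}

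\subsection{$G$ and the big cell}

We refer to \cite[II.1, II.2]{Ja} for the standard facts in this section. Passing to the simply connected cover changes neither the flag variety nor the rings in question, so we take $G$ simply connected. Fix a maximal torus and a Borel subgroup $T\subseteq B$, and let $U^-$ be the unipotent radical of the opposite Borel subgroup. We write $\pos$ for the set of roots of $B$, $N$ for their number, $2\rho$ for their sum, and $\dom\subseteq\Lambda$ for the dominant weights in the weight lattice. Put $\lambda^*:=-w_0\lambda$, with $w_0$ the longest element of the Weyl group. Note that $\rho^*=\rho$.

For $\beta\in\pos$ let $E_\beta$ and $F_\beta$ be Chevalley root vectors of weights $\beta$ and $-\beta$. Let
\[
A:=k[x_\beta:\beta\in\pos],\qquad \mm:=(x_\beta:\beta\in\pos),\qquad \xx:=\prod_{\beta\in\pos}x_\beta .
\]
A \textbf{form} is an element of $A$ that is homogeneous for the usual degree. Order $\pos$ in any way. For $\ba\in\mathbb Z_{\ge0}^{\pos}$ set $|\ba|:=\sum a_\beta$ and $x^\ba:=\prod x_\beta^{a_\beta}$, and let $F^{(\ba)}:=\prod F_\beta^{(a_\beta)}$ be the ordered product of divided powers. We write $\one:=(1,\dots,1)$.

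The ordered product of the negative root subgroups is an isomorphism of varieties $u:\operatorname{Spec}A\to U^-$. It identifies $\operatorname{Spec}A$ with the big cell of $G/B$, and the origin with the identity $eB$. On any $G$-module,
\begin{equation}\label{eq:u}
u(x)=\sum_{\ba}x^\ba F^{(\ba)}.
\end{equation}

\subsection{The PBW filtration and its dual}

For $\lambda\in\dom$ set
\[
\ho\lambda:=\{s\in k[G]: s(gb)=\lambda^*(b)s(g)\text{ for all }g\in G,\ b\in B\}.
\]
This is the space of sections of a line bundle $\mathcal L(\lambda)$ on $G/B$. It is dual to the Weyl module $V(\lambda^*)$, and $s(g)=\langle s,gv_{\lambda^*}\rangle$ for a highest weight vector $v_{\lambda^*}$.

The $m$th step $V_{\le m}(\lambda)$ of the \textbf{PBW filtration} is the span of the $F^{(\ba)}v_\lambda$ with $|\ba|\le m$. The dual filtration is $H^0_{\ge m}(\lambda):=V_{\le m-1}(\lambda^*)^\perp$. The associated graded spaces are $V^a(\lambda)$ and $\hoa\lambda$.

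\section{The degenerate coordinate ring $\Ra\lambda$}\label{sec:ring}

Since $U^-B$ is dense in $G$, restriction to $U^-$ embeds every $\ho\lambda$ in $A$, compatibly with products. We treat these embeddings as inclusions. By \eqref{eq:u}, a section $s\in\ho\lambda$ is the polynomial
\begin{equation}\label{eq:s}
s=\sum_\ba\langle s,F^{(\ba)}v_{\lambda^*}\rangle\,x^\ba ,
\end{equation}
and therefore $H^0_{\ge m}(\lambda)=\ho\lambda\cap\mm^m$.

Taking components of degree $m$ now identifies the $m$th graded piece of $\hoa\lambda$ with the space of forms $f$ of degree $m$ that have a \textbf{lift}, meaning an element $\tilde f\in\ho\lambda$ with $\tilde f-f\in\mm^{m+1}$. Thus $\hoa\lambda$ is a graded subspace of $A$. Some section has constant term $1$, and a product of lifts is a lift of the product, so
\begin{equation}\label{eq:mult}
1\in\hoa\lambda,\qquad \hoa\lambda\cdot\hoa\mu\subseteq\hoa{\lambda+\mu}.
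\end{equation}
The ring $\Ra\lambda$ of \cite{Ha} is the associated graded ring of $\bigoplus_r\ho{r\lambda}$ for the dual filtration. In our notation it is the subring
\[
\Ra\lambda=\bigoplus_{r\ge0}\hoa{r\lambda}\,t^r\ \subseteq\ A[t].
\]

\section{Frobenius splitting of $\Ra\lambda$}

\subsection{Background on Frobenius splitting}\label{sub:trace}

An additive endomorphism $\sigma$ of a $k$-algebra, or of the structure sheaf of a $k$-scheme, is \textbf{Frobenius-linear} if $\sigma(y^pz)=y\,\sigma(z)$ for all $y,z$. It is a \textbf{Frobenius splitting} if also $\sigma(1)=1$. Let $\mathcal I$ be the ideal sheaf of $eB\in G/B$. A splitting $\sigma$ of $G/B$ \textbf{maximally compatibly splits the identity} if $\sigma(\mathcal I^{pm+1})\subseteq\mathcal I^{m+1}$ for all $m\ge0$.

The \textbf{trace} is the Frobenius-linear endomorphism of $A$ given by
\[
\Tr\Big(\sum_\ba c_\ba x^\ba\Big):=\sum_\bb \big(c_{p\bb+(p-1)\one}\big)^{1/p}\,x^\bb .
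\]
It takes a form of degree $(p-1)N+m$ to a form of degree $m/p$, and to zero if $m/p$ is not a nonnegative integer.

On a smooth variety $X$, duality for the Frobenius morphism identifies the sections of $\omega_X^{1-p}$ with the Frobenius-linear endomorphisms of $\mathcal O_X$. In local coordinates, the section $s\,(dx_1\wedge\dots\wedge dx_N)^{1-p}$ corresponds to $f\mapsto\Tr(sf)$ (\cite{MR}; see \cite[\S1.3]{BK}). We have $\omega_{G/B}^{-1}\cong\mathcal L(2\rho)$, and two trivializations of a line bundle on the big cell differ by a constant. So the Frobenius-linear endomorphisms of $\mathcal O_{G/B}$ are given on $A$ by exactly the maps $f\mapsto\Tr(sf)$ with $s\in\ho{2(p-1)\rho}$. Tensoring such a map with $\mathcal L(\mu)$ and using the projection formula gives
\begin{equation}\label{eq:trace}
\Tr\big(s\cdot\ho{p\mu}\big)\subseteq\ho\mu
\qquad\big(s\in\ho{2(p-1)\rho},\ \mu\in\dom\big).
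\end{equation}

\subsection{Splitting forms}\label{sub:criterion}

\begin{definition}
A \textbf{splitting form} is a form $\theta\in\hoa{2(p-1)\rho}$ in which $\xx^{p-1}$ has coefficient $1$. It has degree $(p-1)N$, so $\Tr(\theta)=1$.
\end{definition}

\begin{proposition}\label{pr:criterion}
If $\theta$ is a splitting form, then for every $\lambda\in\dom$ the rule
\[
\sigma(ft^r):=\begin{cases}\Tr(\theta f)\,t^{r/p}&\text{if }p\mid r,\\ 0&\text{otherwise}\end{cases}
\]
defines a Frobenius splitting of $\Ra\lambda$.
\end{proposition}

\begin{proof}
The rule defines a splitting of $A[t]$, and we must see that it preserves $\Ra\lambda$. Let $f\in\hoa{p\mu}$ be a form of degree $m$, and choose lifts $\tilde f$ and $\tilde\theta$. By \eqref{eq:trace}, $\Tr(\tilde\theta\tilde f)$ lies in $\ho\mu$. It differs from $\Tr(\theta f)$ by terms of degree greater than $m/p$. So $\Tr(\theta f)$ is either zero or a form with lift $\Tr(\tilde\theta\tilde f)$, and in both cases it lies in $\hoa\mu$.
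\end{proof}

\begin{lemma}\label{lem:max}
If a splitting of $G/B$ maximally compatibly splits the identity, then a splitting form exists.
\end{lemma}

\begin{proof}
Write the splitting as $f\mapsto\Tr(sf)$ with $s\in\ho{2(p-1)\rho}$. Let $x^\ba$ occur in $s$ and put $\bb:=(p-1)(\ba+\one)$. Since $\ba+\bb=p\ba+(p-1)\one$, the monomial $x^\ba$ occurs in $\Tr(sx^\bb)$, which is therefore not in $\mm^{|\ba|+1}$. The hypothesis forces $|\bb|\le p|\ba|$, that is, $|\ba|\ge(p-1)N$. Hence $s$ is a lift of its component $\theta$ of degree $(p-1)N$. The coefficient of $\xx^{p-1}$ in $\theta$ is $1$ because $\Tr(s)=1$.
\end{proof}

\subsection{A product of minors}\label{sub:minors}

In this subsection $G$ is simple of type $A_n$, $B_n$, $C_n$, $D_n$ or $G_2$, with simple roots $\alpha_i$ and fundamental weights $\omega_i$ numbered as in Bourbaki. The Weyl module $V:=V(\omega_1)$ has dimension $d=n+1$, $2n+1$, $2n$, $2n$ or $7$, respectively. Its weights have multiplicity one, and the nonzero ones are conjugate under the Weyl group. Extending the usual notation, we number them $\eps_1,\dots,\eps_d$ in the following order:
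\[
\begin{array}{ll}
A_n:&\eps_1,\dots,\eps_{n+1};\\
B_n:&\eps_1,\dots,\eps_n,\ 0,\ -\eps_n,\dots,-\eps_1;\\
C_n,\ D_n:&\eps_1,\dots,\eps_n,\ -\eps_n,\dots,-\eps_1;\\
G_2:&2\alpha_1+\alpha_2,\ \alpha_1+\alpha_2,\ \alpha_1,\ 0,\ -\alpha_1,\ -\alpha_1-\alpha_2,\ -2\alpha_1-\alpha_2.
\end{array}
\]
In each case there is a linear function $h$ on $\Lambda\otimes\mathbb Q$ with $h(\eps_i)=\frac{d+1}2-i$, so that
\begin{equation}\label{eq:h}
h(\eps_j-\eps_i)=i-j.
\end{equation}
It takes the value $1$ on the simple roots, except that $h(\alpha_n)=2$ in type $D_n$. Hence, in a basis $e_1,\dots,e_d$ of corresponding weight vectors, $B$ is upper triangular and $U^-$ is lower unitriangular. Let $\varpi_q:=\eps_1+\dots+\eps_q$ be the (dominant) weight of the $B$-eigenvector $e_1\wedge\dots\wedge e_q$.

Let $Y$ be the matrix of $\sum_\beta x_\beta F_\beta$ on $V$. By \eqref{eq:u}, $u(x)\equiv1+Y$ modulo $\mm^2$. The entry $Y_{ij}$ is a scalar multiple of $x_{\eps_j-\eps_i}$ if $\eps_j-\eps_i\in\pos$, and is zero otherwise. We first check that the scalars we need survive in every characteristic.

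\begin{lemma}\label{lem:entries}
If $\beta:=\eps_j-\eps_i\in\pos$ and $\eps_j\ne0$, then $Y_{ij}\ne0$.
\end{lemma}

\begin{proof}
We need $F_\beta e_j\ne0$. If $\eps_i\ne0$, then $\eps_j$ and $\eps_j-\beta$ have the same length. So $\langle\eps_j,\beta^\vee\rangle=1$, and $\eps_j+\beta$ is too long to be a weight. It follows that $E_\beta F_\beta e_j=e_j$. If $\eps_i=0$, the type is $B_n$ or $G_2$ and the nonzero weights are the short roots. As $V$ is spanned by the $F^{(\ba)}e_1$, its zero weight space is spanned by the vectors $F_{\eps_l}e_l$ with $\eps_l\in\pos$. These are conjugate under $N_G(T)$ up to nonzero scalars, so none of them vanishes.
\end{proof}

Define the \textbf{size} of $x^\ba$ to be $\sum_\beta a_\beta h(\beta)^2$. A monomial occurring in a polynomial is \textbf{leading} if all the others that occur have strictly smaller size. If two polynomials have leading monomials, the product of these monomials is leading in the product of the polynomials.

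Let $c$ and $q$ be integers with $l:=\max(1,c-d)\le q<c/2$. Let $\delta_{c,q}$ be the minor of $Y$ with columns $l,\dots,q$ and rows $c-q,\dots,c-l$. This block lies strictly below the diagonal, and its antidiagonal consists of the positions $(c-j,j)$ with $l\le j\le q$.

\begin{lemma}\label{lem:minor}
The form $\delta_{c,q}$ lies in $\hoa{\varpi_q^*}$. If its antidiagonal entries are nonzero, it has the leading monomial $\prod_{j=l}^q x_{\eps_j-\eps_{c-j}}$.
\end{lemma}

\begin{proof}
Consider the minor of $g\in G$, acting on $V$, with columns $1,\dots,q$ and rows $1,\dots,l-1,\,c-q,\dots,c-l$. It is a coordinate of $g(e_1\wedge\dots\wedge e_q)$, so as a function of $g$ it lies in $\ho{\varpi_q^*}$. For the lower unitriangular matrix $u(x)$, deleting the first $l-1$ rows and columns does not change this minor. The remaining block is congruent modulo $\mm^2$ to the same block of $Y$. So the minor is a lift of $\delta_{c,q}$.

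The terms of $\delta_{c,q}$ are the products $\pm\prod_jY_{\pi(j),j}$, where $\pi$ is a bijection from the columns to the rows. By \eqref{eq:h}, such a term is zero or has size $\sum_j(\pi(j)-j)^2$. The sum
\[
\sum_j\big(\pi(j)-j\big)^2+\sum_j\big(\pi(j)+j-c\big)^2
\]
does not depend on $\pi$, since the products $j\pi(j)$ cancel. Thus the size is largest when $\pi(j)=c-j$ for all $j$, and only then.
\end{proof}

\begin{proposition}\label{pr:delta}
There is a form $\delta\in\hoa{2\rho}$ with leading monomial $\xx$.
\end{proposition}

\begin{proof}
(1) \textbf{The classical types.} Put $M:=2n+1$ in types $A_n$, $B_n$, $C_n$ and $M:=2n$ in type $D_n$, and set
\[
\delta:=\prod_{c=3}^{M}\delta_{c,\lfloor(c-1)/2\rfloor}
=\delta_{3,1}\,\delta_{4,1}\,\delta_{5,2}\,\delta_{6,2}\cdots .
\]
The antidiagonals of the factors partition the set
\[
\{(i,j):1\le j<i\le d,\ i+j\le M\},
\]
and $(i,j)\mapsto\eps_j-\eps_i$ is a bijection from this set to $\pos$. This is clear in type $A_n$. In the other types, the rows $i\le n$ give the roots $\eps_j-\eps_i$ with $j<i\le n$. For $j'\le n$, row $d+1-j'$ gives the roots $\eps_j+\eps_{j'}$, with $j<j'$ in types $B_n$, $D_n$ and $j\le j'$ in type $C_n$. The middle row in type $B_n$ gives the roots $\eps_j$. All these positions have $j\le n$, so $\eps_j\ne0$. By Lemmas \ref{lem:entries} and \ref{lem:minor}, $\delta$ has the leading monomial $\xx$.

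We have $\varpi_q=\omega_q$ for the indices $q$ that occur, except that $\varpi_n=2\omega_n$ in type $B_n$ and $\varpi_{n-1}=\omega_{n-1}+\omega_n$ in type $D_n$. Each $q<n$ occurs twice, and $q=n$ occurs once outside type $D_n$. So the weights $\varpi_q$ of the factors add up to $2\rho$ in types $B_n$, $D_n$ and to $2\rho-\omega_n$ in types $A_n$, $C_n$. Since $1\in\hoa{\omega_n^*}$, \eqref{eq:mult} gives $\delta\in\hoa{2\rho}$ in all four cases.

(2) \textbf{Type $G_2$.} Set $\delta:=\delta_{3,1}\,\delta_{7,1}\,\delta_{5,2}\,\delta_{6,2}$. By the same lemmas, the factors have the leading monomials
\[
x_{\alpha_1},\qquad x_{3\alpha_1+2\alpha_2},\qquad
x_{2\alpha_1+\alpha_2}\,x_{\alpha_2},\qquad
x_{3\alpha_1+\alpha_2}\,x_{\alpha_1+\alpha_2},
\]
whose product is $\xx$. Their weights add up to $2\varpi_1+2\varpi_2=2\rho$.
\end{proof}

\subsection{The splitting theorem}

We return to an arbitrary semisimple group $G$.

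\begin{theorem}[{\cite[Theorem 4.4]{Ha}}]\label{th:main}
The ring $\Ra\lambda$ is Frobenius split for every $\lambda\in\dom$ under either of the following assumptions:
\begin{enumerate}
\item some Frobenius splitting of $G/B$ maximally compatibly splits the identity;
\item every simple factor of $G$ is of classical type or of type $G_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{pr:criterion} we only need a splitting form. In case (1), Lemma \ref{lem:max} provides one. In case (2), let $\delta\in\hoa{2\rho}$ be the product of the forms given by Proposition \ref{pr:delta} for the simple factors. Then $\delta^{p-1}\in\hoa{2(p-1)\rho}$ has the leading monomial $\xx^{p-1}$, so a scalar multiple of it is a splitting form.
\end{proof}

\begin{remark}
The converse of Lemma \ref{lem:max} also holds. If $\tilde\theta$ lifts a splitting form, then $\Tr(\tilde\theta)$ lies in $\ho0=k$ and has constant term $1$, and $\Tr(\tilde\theta\,\mm^{pm+1})\subseteq\mm^{m+1}$ for reasons of degree. So we have also proved that (2) implies (1), which is the result that \cite{Ha} quotes from \cite{LMP}. Moreover, by \eqref{eq:s}, a splitting form exists exactly when $F^{((p-1)\one)}v_{2(p-1)\rho}$ has a nonzero class in degree $(p-1)N$ of $V^a(2(p-1)\rho)$. This recovers the representation-theoretic criterion of \cite[Proposition 4.5]{Ha}.
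\end{remark}

\section{Geometry}\label{sec:geometry}

Let $v_\ba\in V^a(\lambda)$ be the class of $F^{(\ba)}v_\lambda$ in degree $|\ba|$. The orbit of the highest weight vector under the degenerate group of \cite{Fe}, \cite{FFL} has the same image in $\mathbb P(V^a(\lambda))$ as the map $\phi(x):=\sum_\ba x^\ba v_\ba$. The closure of this image is the \textbf{degenerate flag variety} $\mathcal F^a_\lambda$.

\begin{corollary}[{\cite[Theorem 5.7]{Ha}}]\label{cor:flag}
Let $G$ satisfy either assumption of Theorem \ref{th:main}. If $\Ra{\lambda^*}$ is generated by $\hoa{\lambda^*}\,t$, then $\mathcal F^a_\lambda$ is Frobenius split.
\end{corollary}

\begin{proof}
By \eqref{eq:s}, pulling back linear functions along $\phi$ is our inclusion of $\hoa{\lambda^*}=V^a(\lambda)^*$ in $A$. So the homogeneous coordinate ring of $\mathcal F^a_\lambda$ is the subalgebra of $A[t]$ generated by $\hoa{\lambda^*}\,t$, which is $\Ra{\lambda^*}$ by assumption. Let $\sigma$ be its splitting from Proposition \ref{pr:criterion}. On the affine chart where a linear function $z$ is nonzero, define a splitting by $y/z^{pr}\mapsto\sigma(y)/z^r$ for $y$ of degree $pr$ in $t$. By Frobenius-linearity these maps are well defined and agree on overlaps.
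\end{proof}

\begin{remark}
Hague's statement for the degenerate flag varieties of types $A_n$, $C_n$ and $G_2$ \cite[Theorem 5.1]{Ha} is Corollary \ref{cor:flag} combined with generation in degree one. He quotes the latter from work of Feigin, Fourier, Littelmann and Gornitskii (see \cite[\S3.2, \S5.1]{Ha}). We do not reprove it, and Theorem \ref{th:main} does not depend on it.
\end{remark}

\end{document}
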